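\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\TB}{\widetilde{\mathcal{B}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\YD}{\mathrm{Y}}
\newcommand{\IGr}{\mathsf{IGr}}
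\newcommand{\LGr}{\mathsf{LGr}}
\newcommand{\IFl}{\mathsf{IFl}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Hom}{\mathop{\mathsf{Hom}}\nolimits}
\newcommand{\Ext}{\mathop{\mathsf{Ext}}\nolimits}
\newcommand{\hf}{\tfrac12}
\newcommand{\pol}{\mathrm{pol}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Dual exceptional collections on isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the left dual of the entire Kuznetsov--Polishchuk exceptional collection on every symplectic and orthogonal Grassmannian. Up to shifts, it consists of explicit equivariant vector bundles. We also determine the graded left duals of the individual blocks, extending a theorem of Fonarev on Lagrangian Grassmannians, and give resolutions of the irreducible bundles in each block.
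\end{abstract}

\maketitle

\section{Introduction}

A basis of a vector space becomes a tool for computation once one can read off the coordinates of a vector, that is, once the dual basis is known. The same is true of a full exceptional collection in a derived category. Every object is assembled from the members of the collection, and the multiplicities are $\Ext$ groups to the members of the \emph{dual} collection. Mutations always produce the dual collection. However, they produce it as a list of iterated cones, and it is hard to tell from this whether its members are even sheaves.

In the classical examples the answer is simple. Beilinson~\cite{Be} showed that the bundles $\CO(i)$ on a projective space are dual to the bundles $\Omega^i(i)$. Kapranov~\cite{Ka} showed that on a Grassmannian with tautological bundle $\CU$ the bundles $\Sigma^\alpha\CU^*$ are dual to the bundles $\Sigma^{\alpha^T}\CU^\perp$.

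Now let $X=\IGr(k,V)$ be a symplectic or orthogonal Grassmannian of Picard rank one and index~$r$, and put $\CS=\CU^\perp/\CU$. Kuznetsov and Polishchuk~\cite{KP} constructed an exceptional collection $\{\CE^\lambda\}$ of maximal length on $X$. It is divided into blocks $B_j$, where $j=t+\delta$, the number $t$ is an integer, and $\delta$ is $0$ or, in the orthogonal case, possibly $\hf$. Put $w=r-1-t$. An element $\lambda\in B_j$ is given by a Young diagram $\alpha$ in the $t\times w$ rectangle and a highest weight $\beta$ for $\CS$ with $2\beta_1\le k-t$.

The collection is known to be full on Lagrangian Grassmannians by Fonarev~\cite{F1}, and on all symplectic Grassmannians by Guseva and Novikov~\cite{GN}. Samokhin and van der Kallen~\cite{SK} constructed full collections on all rational homogeneous varieties by a different method. The closest earlier result on duals is the main theorem of Fonarev's paper~\cite{F2}, which describes the dual of a \emph{single block} on a \emph{Lagrangian} Grassmannian. We remove both restrictions.

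In Section~\ref{ssec:fock} we define bundles $\CF^\mu$ on $X$ as isotypic components of the functions on a homogeneous space of a Heisenberg group. Each of them contains $\Sigma^\mu\CU^\perp$, with a quotient filtered by smaller Schur functors of $\CU^\perp$. On a Lagrangian Grassmannian they are the bundles $\CF^\mu$ of~\cite{F2}, and the following statement is Fonarev's theorem.

\begin{theo}[Theorem~\ref{thm:block}]
On every symplectic or orthogonal Grassmannian, the bundles $\CF^{\alpha^T}\otimes\CS^\beta(j)$ form the graded left dual of the block $\{\CE^\lambda\mid\lambda\in B_j\}$.
\end{theo}

The dual of a block decomposes only the objects that lie in that block. To decompose an arbitrary object one needs the dual of the whole collection, and this is our main result. For $\lambda\in B_j$ put
\begin{equation}\label{eq:mu}
\mu=(w-\alpha_t,\dots,w-\alpha_1)^T,\qquad \mu^+=\mu+(1^w),
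\end{equation}
\begin{equation}\label{eq:deg}
\deg\lambda=|\alpha|+\begin{cases} t(t+1)/2&\text{if $V$ is symplectic},\\ t(t+3)/2+2\delta&\text{if $V$ is orthogonal}.\end{cases}
\end{equation}

\begin{theo}[Theorem~\ref{thm:main}]
On every symplectic or orthogonal Grassmannian, the left dual of the entire collection $\{\CE^\lambda\}$ consists of equivariant vector bundles $\cD^\lambda$ with
\[
\Ext^\bullet(\CE^{\lambda'},\cD^\lambda)=\begin{cases}\kk[-\deg\lambda]&\text{if }\lambda'=\lambda,\\0&\text{otherwise}.\end{cases}
\]
They are given as follows. If $V$ is symplectic or $\delta=\hf$, put $\CR_\lambda=\CF^{\mu^+}(1)$. Otherwise let $\CR_\lambda$ be the kernel of a natural surjection $\Delta\otimes\CF^\mu(\hf)\to\CF^{\mu^+}(1)$, where $\Delta$ is a half-spin module of $V\oplus\CS$. If $X$ is a maximal isotropic Grassmannian or $2\beta_1<k-t$, then
\[
\cD^\lambda=\CR_\lambda^*\otimes\CS^\beta(\delta).
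\]
If $2\beta_1=k-t$, then $\cD^\lambda$ is the subbundle of this bundle given by the direct image~\eqref{eq:C}.
\end{theo}

For instance, on $\LGr(n,2n)$ the dual collection consists of the bundles $(\CF^\nu)^*(-1)$, where $\nu$ runs over the $2^n$ Young diagrams with all hook lengths at most $n$. Finally, we extend the resolutions found in~\cite{F2}.

\begin{theo}[Theorem~\ref{thm:res}]
Every irreducible equivariant bundle with weight in $B_j$ has a finite equivariant resolution by sums of the bundles $\CE^{\lambda}$, $\lambda\in B_j$. The multiplicities are explicit tensor product multiplicities for the Levi subgroup.
\end{theo}

We first prove one relation on maximal isotropic Grassmannians. In the symplectic case it is a form of Fonarev's Lagrangian staircase complexes~\cite{F1}. We then carry it over to $X$, using the fact that $\CU^\perp$ is a maximal isotropic subbundle of $V\oplus\CS$ once the form on $\CS$ is negated. This geometry is familiar from the doubling method of Piatetski-Shapiro and Rallis~\cite{GPR}. We also need the $\cD^\lambda$ to lie in the subcategory generated by the $\CE^\lambda$. The same relation gives fullness, so we include that short argument for all types.

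Section~2 fixes notation and establishes the cohomological tools. The three theorems are proved in Section~3.

\section{Preliminaries}

The field $\kk$ is algebraically closed of characteristic zero, and all functors are derived. We write $\YD_{h,c}$ for the set of Young diagrams with at most $h$ rows and at most $c$ columns.

\subsection{Dual exceptional collections}

Let $(E_i)$ be an exceptional collection and let $d_i$ be integers. There are unique objects $D_i$ in the subcategory $\langle E_i\rangle$ generated by the collection such that $\Ext^\bullet(E_l,D_i)$ is $\kk[-d_i]$ for $l=i$ and zero otherwise. In the reverse order they form an exceptional collection, the \emph{left dual}~\cite{Bo}. If the collection is indexed by a graded poset and $d_i$ is the grading, this is the \emph{graded left dual} of~\cite{F2}. Every $E\in\langle E_i\rangle$ is an iterated extension of the objects
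\begin{equation}\label{eq:filt}
\Ext^\bullet(E_i,E)\otimes D_i[d_i].
\end{equation}
If all the objects are equivariant, then so is this filtration, because it is built from evaluation maps.

We write $E\equiv E'$ modulo a triangulated subcategory $\CN$ if $E$ and $E'$ are joined by a chain of morphisms with cones in $\CN$.

\subsection{Equivariant bundles on isotropic Grassmannians}

\subsubsection{Notation}
Let $V$ be a symplectic or orthogonal space of dimension $d$. Put $n=\lfloor d/2\rfloor$, and let $\bfG$ be $\mathsf{Sp}(V)$ or $\mathsf{Spin}(V)$. Let $X=\IGr(k,V)=\bfG/\bfP$, where $1\le k\le n$. In the orthogonal case we assume $d\ge3$ and $d\ne 2k+2$, and we take one connected component if $d=2k$. Put $\CO(1)=\det\CU^*$ and
\[
\sigma=\begin{cases}d/2-k&\text{(symplectic)},\\ d/2-k-1&\text{(orthogonal)},\end{cases}\qquad r=k+2\sigma+1.
\]
Then $\omega_X=\CO(-r)$, and the half-sum of positive roots is $\rho=(\sigma+k,\sigma+k-1,\dots)$.

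The irreducible equivariant bundles are $\CU^{(\eta;\beta)}=\Sigma^\eta\CU^*\otimes\CS^\beta$, where $(\eta;\beta)$ is dominant for the Levi subgroup, $\eta$ has $k$ entries and $\beta$ has $n-k$ entries. In the orthogonal case all the entries may lie in $\hf+\ZZ$. In that case the two tensor factors are, separately, modules over a double cover of $\bfP$. We write $\|\beta\|=\max|\beta_i|$. \emph{If $k=n$, we put $\|\beta\|=-\infty$.}

The \emph{factors} of an equivariant object are the irreducible subquotients of its cohomology sheaves, and we name them by their weights. Upper and lower bounds on the entries $\eta_i$ add under tensor products, and so do bounds on $\|\beta\|$. The factors $(\eta;\gamma)$ of $\Sigma^\mu\CU^\perp$ satisfy
\begin{equation}\label{eq:perp}
-\mu_1\le\eta_i\le0,\qquad\|\gamma\|\le\mu_1.
\end{equation}

We identify equivariant bundles with $\bfP$-modules. The nilradical $\fn$ of $\mathrm{Lie}\,\bfP$ is an extension of $\CU\otimes\CS$ by $Z(\CU)$, where $Z=S^2$ in the symplectic case and $Z=\Lambda^2$ in the orthogonal case. The space $\Ext^\bullet_\bfG(E,F)=\Ext^\bullet(E,F)^\bfG$ is the Levi-invariant part of $H^\bullet(\fn,E^*\otimes F)$. Hence
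\begin{equation}\label{eq:order}
\Ext_\bfG^{>0}(\CU^{(\eta;\beta)},\CU^{(\eta';\beta')})\neq0\quad\Longrightarrow\quad \eta'\ne\eta\ \text{ and }\ \eta'_i\le\eta_i\text{ for all }i.
\end{equation}

\subsubsection{Borel--Bott--Weil}
For a $\bfG$-dominant weight $\kappa$ put $V^\kappa=H^0(X,\CU^\kappa)$. For an element $u$ of the Weyl group, of length $l(u)$, put $u\cdot\kappa=u(\kappa+\rho)-\rho$. The Borel--Bott--Weil theorem says that $H^\bullet(\CU^{u\cdot\kappa})=V^\kappa[-l(u)]$ and that all other irreducible bundles are acyclic. Kostant's theorem~\cite{Ko} says that $H_i(\fn,V^\kappa)=\bigoplus\CU^{u\cdot\kappa}$, where $u$ runs over the elements of length $i$ for which $u\cdot\kappa$ is Levi-dominant.

\begin{lemma}\label{lm:bbw}
Let $E=\CU^{(\eta;\gamma)}$.
\begin{enumerate}
\item If $-r<\eta_i<0$ for all $i$ and $\|\gamma\|<k$, then $E$ is acyclic.
\item If $-r\le\eta_i\le e$ for all $i$, where $e\ge0$, and $\|\gamma\|\le k$, then $H^\bullet(E)$ contains only $V^\kappa$ with $\|\kappa\|\le e$. In particular, $\bfG$ acts trivially on it if $e=0$.
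\item If $\sigma\ge0$, $\gamma=0$, and $\eta_k$ is an integer in $[-2\sigma-1,-1]$, then $E$ is acyclic.
\item Let $\alpha\in\YD_{k,c}$ and $\mu\in\YD_{c,k}$ with $k+c\le n$. Let $\kappa$ be a dominant weight whose first $k+c$ entries are equal. If $(\eta;\gamma)=(-\alpha_k,\dots,-\alpha_1;\mu,0,\dots,0)+\kappa$, then $H^\bullet(E)$ is $V^\kappa[-|\mu|]$ for $\alpha=\mu^T$ and zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The entries of $(\eta;\gamma)+\rho$ have absolute value less than $\sigma+k$ in (1), and at most $\sigma+k+e$ in (2). On the other hand, $\|\kappa+\rho\|=\|\kappa\|+\sigma+k$ for dominant $\kappa$. In (3) the $k$-th entry lies in $[-\sigma,\sigma]$. So it agrees up to sign with a later entry or, in the symplectic case, vanishes. Part (4) follows from Kapranov's computation~\cite{Ka}: the sequence $(-\alpha_k,\dots,-\alpha_1,\mu)+(k+c,\dots,1)$ has a repetition unless $\alpha=\mu^T$, in which case it is a permutation of $(k+c,\dots,1)$ of length $|\mu|$.
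\end{proof}

\subsection{Exceptional blocks}

Put $T=\min(k,r-1)$. Throughout, $0\le t\le T$ and $w=r-1-t$, and $j=t+\delta$ with $\delta$ as in the introduction. The blocks are
\[
B_j=\{(\alpha+(j^k);\beta)\mid \alpha\in\YD_{t,w},\ \beta_i\in\delta+\ZZ,\ 2\|\beta\|\le k-t\},
\]
see~\cite[Section~9]{KP} and~\cite[Section~1.2]{GN}.\footnote{As in~\cite{GN}, we do not subdivide the last block $B_k$. This does not affect its objects, which are irreducible by Lemma~\ref{lm:psi}. For $d=2k$ the orthogonal Grassmannian is also $\IGr(k-1,d-1)$, and we use the same formula for both presentations.}
The \emph{big block} $\widetilde B_j$ is defined in the same way with $\alpha\in\YD_{t,w+1}$. The letters $\alpha,\beta$ always refer to a weight $\lambda$, and $\alpha',\beta'$ refer to $\lambda'$.

The object $\CE^\lambda$ lies in the subcategory of $D^b_\bfG(X)$ generated by the $\CU^{\lambda'}$ with $\lambda'$ in the block. It is determined by the conditions
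\begin{equation}\label{eq:E}
\Ext^\bullet_\bfG(\CE^\lambda,\CU^{\lambda})=\kk,\qquad \Ext^\bullet_\bfG(\CE^\lambda,\CU^{\lambda'})=0\quad\text{for all other $\lambda'$ in the block}.
\end{equation}
By~\eqref{eq:order}, the cone of $\CE^\lambda\to\CU^\lambda$ has only factors with $\alpha'\subsetneq\alpha$, and it does not matter whether we use $B_j$ or $\widetilde B_j$.

Consider the projections
\[
X\xleftarrow{\ p\ }\IFl(t,k;V)\xrightarrow{\ q\ }\IGr(t,V),
\]
and let $\CW$ be the tautological bundle of rank $t$. The fibres of $q$ are isotropic Grassmannians, and $\omega_q=(\det\CU/\CW)^{w+1}$. The functor $\Phi_\beta(K)=p_*q^*K\otimes\CS^\beta(j)$ sends $\Sigma^\alpha\CW^*$ to $\CU^\lambda$. Its left adjoint is
\begin{equation}\label{eq:psi}
\Psi_\beta(E)=\bigl(q_*p^*(E^*\otimes\CS^\beta(j))\bigr)^*=q_*\bigl(p^*(E\otimes\CS^\beta(j)^*)\otimes\omega_q\bigr)[\dim q].
\end{equation}

\begin{lemma}\label{lm:psi}
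Let $\lambda,\lambda'\in\widetilde B_j$. The bundles $\Sigma^\alpha\CW^*$ are mutually orthogonal in the equivariant category. The object $\Psi_\beta(\CE^{\lambda'})$ is $\Sigma^{\alpha'}\CW^*$ if $\beta=\beta'$ and zero otherwise. The objects $\CE^\lambda$ of the block, ordered by inclusion of the diagrams $\alpha$, form a strong exceptional collection in $D^b(X)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:bbw}(3) to $\IGr(t,V)$, for which $\sigma$ is replaced by $\sigma+k-t$. Only the summands of $\Sigma^{\alpha'}\CW\otimes\Sigma^\alpha\CW^*$ with nonnegative weights have cohomology. Thus $\Ext^\bullet(\Sigma^{\alpha'}\CW^*,\Sigma^\alpha\CW^*)$ sits in degree zero and vanishes unless $\alpha'\subseteq\alpha$. It is $\kk$ for $\alpha'=\alpha$ and has no invariants otherwise.

The bundle $\Sigma^{\alpha'}\CU$ is filtered by the bundles $\Sigma^{\alpha'/\nu}\CW\otimes\Sigma^\nu(\CU/\CW)$. Lemma~\ref{lm:bbw}(2) with $e=0$, applied to the fibres of $q$, shows that $\Psi_\beta(\CU^{\lambda'})$ has only factors $\Sigma^\alpha\CW^*$ with $\alpha\subseteq\alpha'$. Hence $\Psi_\beta(\CE^{\lambda'})$ is a direct sum of shifts of such bundles. The multiplicities are given by
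\[
\Ext_\bfG^\bullet(\Psi_\beta\CE^{\lambda'},\Sigma^\alpha\CW^*)=\Ext_\bfG^\bullet(\CE^{\lambda'},\CU^\lambda),
\]
so~\eqref{eq:E} proves the second claim. Non-equivariant adjunction now computes $\Ext^\bullet(\CE^{\lambda'},\CU^\lambda)$, and the last claim follows.
\end{proof}

\subsection{The bundles $\CF^\mu$}\label{ssec:fock}

\subsubsection{Construction}
The following construction is related to Kapranov's use of graded Clifford algebras on quadrics~\cite{Ka}. Let $A$ be an auxiliary vector space. Let $\bfH$ be the unipotent radical of the stabilizer of $A^*$ in the isometry group of $A^*\oplus V\oplus A$. Its Lie algebra is $\fh=(V\otimes A^*)\oplus Z(A^*)$. For an isotropic subspace $U$, the subspace $U\otimes A^*$ is an abelian subalgebra. We define equivariant bundles $\CF^\mu$ fibrewise by
\[
\CF(A)_U=\kk[\bfH/\exp(U\otimes A^*)]=\bigoplus_\mu\CF^\mu_U\otimes\Sigma^\mu A.
\]
This is functorial in $A$, so $\CF^\mu$ does not depend on $A$ as long as $\Sigma^\mu A\neq0$.

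Filtering $\CF(A)$ by the degree along $Z(A^*)$ gives $S^\bullet(\CU^\perp\otimes A)\otimes S^\bullet Z(A)$. Therefore $\CF^\mu$ is filtered by the bundles $\Sigma^{\mu/\zeta}\CU^\perp$, starting with the subbundle $\Sigma^\mu\CU^\perp$. Here $\zeta$ runs over the diagrams occurring in $S^\bullet Z$, which are those with even rows in the symplectic case and those with even columns in the orthogonal case. In particular, the factors of $\CF^\mu$ satisfy~\eqref{eq:perp}.

\begin{lemma}\label{lm:fock}
We have $\CF^\mu\equiv\Sigma^{\mu^T}\CU^*[-|\mu|]$ modulo $\langle\CF^\nu\mid\nu\subsetneq\mu\rangle\subset D^b(X)$. Suppose that $\mu_1\le t$, and let $E$ be an equivariant object whose factors $(\eta;\gamma)$ satisfy $t-r\le\eta_i\le0$ and $\|\gamma\|\le k-t$. Then
\[
H^\bullet(E\otimes\CF^\mu)\simeq H^\bullet(E\otimes\Sigma^{\mu^T}\CU^*)^\bfG[-|\mu|].
\]
\end{lemma}

\begin{proof}
By Shapiro's lemma, the Chevalley--Eilenberg complex $\Lambda^\bullet\fh^*\otimes\CF(A)$ has cohomology $\Lambda^\bullet(\CU^*\otimes A)$. So its $\Sigma^\mu A$-component is $\Sigma^{\mu^T}\CU^*[-|\mu|]$. Filter $\CF(A)$ by the degree in $A$, which $\fh$ lowers. The component becomes an equivariant iterated extension of the objects
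\[
\CF^\nu\otimes N_\nu,\qquad N_\nu=\Hom_{\GL(A)}(\Sigma^\mu A,H^\bullet(\fh)\otimes\Sigma^\nu A),\qquad\nu\subseteq\mu.
\]
Since $N_\mu=\kk$, the first claim follows.

We claim that $N_\nu^\bfG=0$ for $\nu\ne\mu$. By Kostant's theorem, a $\bfG$-invariant summand $\Sigma^\xi A$ of $H^{>0}(\fh)$ comes from a signed permutation of $(\dots,\sigma+k+2,\sigma+k+1;\rho)$ that leaves $\rho$ in place and negates some other entry. Then $\xi_1\ge2(\sigma+k+1)\ge d>t$, so $\xi\not\subseteq\mu$. This proves the claim.

By Lemma~\ref{lm:bbw}(2), the group $\bfG$ acts trivially on every $H^\bullet(E\otimes\CF^\nu)$. Thus, when we tensor the filtration with $E$ and take invariant cohomology, only $H^\bullet(E\otimes\CF^\mu)$ survives.
\end{proof}

\subsubsection{Vanishing lemma}
Let $\CB_t(e)\subset D^b(X)$ be generated by the bundles $\Sigma^\alpha\CU^*\otimes\CS^\beta(e)$ with $\alpha\in\YD_{t,w}$, $\beta_i\in e+\ZZ$ and $2\|\beta\|\le k-t$. Define $\TB_t(e)$ in the same way with $\alpha\in\YD_{t,w+1}$. These are twists of the categories generated by the blocks, so they are admissible. We set them equal to zero if $t\notin[0,T]$, and also if $V$ is symplectic and $e\notin\ZZ$. By Lemma~\ref{lm:fock}, we may replace $\Sigma^\alpha\CU^*$ in the generators by $\CF^{\alpha^T}$ or by $\Sigma^{\alpha^T}\CU^\perp$.

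Put $(E\mid E')=H^\bullet(X,E\otimes E'(-r))$. This pairing is symmetric, and it is Serre dual to $\Ext^\bullet(E,E'^*)$.

\begin{lemma}\label{lm:van}
The following groups vanish:
\begin{enumerate}
\item $(\TB_a(e)\mid\CB_b(e'))$ for $a<e+e'<b+1$;
\item $(\TB_a(e)\mid\TB_b(e'))$ for $a<e+e'<b$;
\item $\Ext^\bullet(\CB_b(e'),\TB_a(e))$ for $0<e'-e<b-a+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the generators involving $\CU^\perp$ for $\TB_a$, and those involving $\CU^*$ for the other category. By~\eqref{eq:perp}, in each case we get the cohomology of a bundle whose factors satisfy $-r<\eta_i<0$ and
\[
\|\gamma\|\le a+\tfrac{k-a}2+\tfrac{k-b}2=k-\tfrac{b-a}{2}.
\]
Either $b>a$, or $b=a$ and $\gamma$ is half-integral. So $\|\gamma\|<k$, and Lemma~\ref{lm:bbw}(1) applies.
\end{proof}

In particular, (3) recovers the semiorthogonality of the blocks, ordered by $j$.

\subsubsection{Polynomial modules}\label{sssec:pol}
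Let $Y=\IGr(N,\VV)$ with $\dim\VV=2N$. Let $\CL$ be the tautological bundle and $L$ its fibre at the base point, so that $\fn=Z(L)$. A module over the parabolic subgroup is \emph{polynomial} if its factors are of the form $\Sigma^\nu L$ with $\nu$ a Young diagram. In any module $M$ the polynomial Levi components form a submodule $M^\pol$, and $M\mapsto M^\pol$ is exact. Such categories are studied in~\cite{SS}.

For a weakly decreasing $\nu\in\ZZ^N$, the coinduced module $I(\nu)=\Sigma^\nu L\otimes S^\bullet\fn^*$ is the injective hull of $\Sigma^\nu L$. If $\nu_N<0$, then $I(\nu)^\pol=0$.

\begin{lemma}\label{lm:inj}
If $\nu_N\ge0$, then $\CF^\nu\simeq I(\nu)^\pol$. That is, $\CF^\nu$ is the injective hull of $\Sigma^\nu L$ among polynomial modules.
\end{lemma}

\begin{proof}
Take $\dim A=N$. An isotropic complement to $L$ identifies $\bfH/\exp(L\otimes A^*)$ with the space of pairs $(f,b)\in\Hom(A,L^*)\oplus Z(A^*)$. Up to normalization, $x\in Z(L)$ acts by $(f,b)\mapsto(f,b+f^*x)$. For invertible $f$ this is transitive on the $b$'s. So the invariant functions are $S^\bullet(L\otimes A)$, and $\CF^\nu$ has socle $\Sigma^\nu L$. It therefore embeds in $I(\nu)^\pol$. Both modules restrict to $\bigoplus_\zeta\Sigma^{\nu/\zeta}L$ over the Levi subgroup, so the embedding is an isomorphism.
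\end{proof}

Thus on a Lagrangian Grassmannian our $\CF^\nu$ agree with those of~\cite{F1,F2}.

\section{Main results}

\subsection{Dual collections of the blocks}

We grade each block by $|\alpha|$.

\begin{theorem}\label{thm:block}
The bundles $\CF^{\alpha^T}\otimes\CS^\beta(j)$, $\lambda\in B_j$, form the graded left dual of $\{\CE^\lambda\mid\lambda\in B_j\}$. The same holds for $\widetilde B_j$.
\end{theorem}

\begin{proof}
We have seen that these bundles lie in the category generated by the block. Lemma~\ref{lm:fock} applies to $E=(\CE^{\lambda'})^*\otimes\CS^\beta(j)$ and gives
\[
\Ext^\bullet(\CE^{\lambda'},\CF^{\alpha^T}\otimes\CS^\beta(j))\simeq\Ext^\bullet_\bfG(\CE^{\lambda'},\CU^\lambda)[-|\alpha|].
\]
It remains to use~\eqref{eq:E}.
\end{proof}

\subsection{A relation on maximal isotropic Grassmannians}

In this subsection we work on the variety $Y$ of Section~\ref{sssec:pol}. We have $N=t+w$ in the symplectic case and $N=t+w+2$ in the orthogonal case. Fix $\mu\in\YD_{w,t}$ and put $\mu^+=\mu+(1^w)$. Let $(t,\mu)$ be the diagram obtained by putting a row of length $t$ on top of $\mu$.

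Let $\CN$ be the triangulated subcategory of the \emph{equivariant} derived category generated by the bundles
\[
\Sigma^\nu\CL\otimes\VV^\kappa,\qquad\nu\in\YD_{w+1,t-1},\quad\kappa\in\ZZ^N,\quad\|\kappa\|\le1.
\]
For $t=0$ put $\CN=0$. The bound on $\kappa$ is what will allow us to pass from $Y$ to $X$.

In the symplectic case put $\CR^\mu=\CF^{\mu^+}(1)$. In the orthogonal case let $\Delta$ be the half-spin representation for which $\Delta\otimes\CO(-\hf)$ has the factors $\Lambda^i\CL$ with $i\equiv w\pmod 2$. The following lemma defines $\CR^\mu$.

\begin{lemma}\label{lm:surj}
In the orthogonal case there is, up to a scalar, a unique nonzero equivariant map $\Delta\otimes\CF^\mu(\hf)\to\CF^{\mu^+}(1)$, and there is none for the other half-spin representation. This map is surjective, so it gives an exact sequence of vector bundles
\begin{equation}\label{eq:R}
0\to\CR^\mu\to\Delta\otimes\CF^\mu(\hf)\to\CF^{\mu^+}(1)\to0.
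\end{equation}
\end{lemma}

\begin{proof}
By Pieri's rule, $\Sigma^{\mu^+}L$ occurs in $\Lambda^iL\otimes\CF^\mu$ only for $i=w$, and then once. So the first claim follows from Lemma~\ref{lm:inj}.

The algebra $\fn=\Lambda^2L$ acts on $\Delta(-\hf)=\bigoplus\Lambda^iL$ by exterior multiplication. The quotient by the terms with $i>w$ has socle $\Lambda^wL$ and the same factors as $\CF^{(1^w)}$, so it is isomorphic to $\CF^{(1^w)}$. Take $\dim A=w$, where we may assume $w\ge1$. It suffices to show that multiplication in $\CF(A)=S^\bullet(L\otimes A\oplus\Lambda^2A)$ maps $\CF^{(1^w)}\otimes\CF^\mu$ onto $\CF^{\mu^+}$. This holds if the ideal $J=\bigoplus_{\nu_w>0}\CF^\nu\otimes\Sigma^\nu A$ is generated by its $\det A$-component.

Let $a$ be the tautological line bundle on $\PP(A)$. Then $H^\bullet(\PP(A),\CF(A/a))=\CF(A)/J$. The sheaf $\CF(A/a)$ has the Koszul resolution $\Lambda^\bullet\xi\otimes\CF(A)$, where $\xi=a\otimes(L\oplus A/a)$. By~\cite[Theorem~5.1.2]{W}, the space of minimal generators of $J$ is $\bigoplus_iH^{i-1}(\Lambda^i\xi)$. By Bott's theorem, $H^{i-1}(a^i\otimes\Lambda^c(A/a))$ is $\det A$ for $i+c=w$ and zero otherwise. This proves the lemma.
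\end{proof}

Put $\CS_\CW=\CW^\perp/\CW$ and
\[
\CQ=p_*q^*(\CS_\CW^\mu\otimes\det\CW^*).
\]
In the orthogonal case put also $\tilde\mu=(\mu,0,0)+(\hf,\dots,\hf)$ and
\[
\CM=p_*q^*\bigl((\CS_\CW^{\tilde\mu})^*\otimes(\det\CW^*)^{1/2}\bigr)(\hf).
\]
The symplectic half of the next lemma is due to Fonarev~\cite[Section~3.1]{F1}.

\begin{lemma}\label{lm:bgg}
In the symplectic case $\CQ\simeq\CF^{\mu^+}(1)$. In the orthogonal case $\CM\simeq\CF^{\mu+(1^{w+2})}(1)$, and there is an equivariant exact sequence
\[
0\to\CQ\to\CM\to\CF^{\mu^+}(1)\to0.
\]
\end{lemma}

\begin{proof}
The objects $\CQ(-1)$ and $\CM(-1)$ have the form $p_*K$ with $K=(\CS_\CW^\kappa)^*\otimes(\det\CL/\CW)^e$, where $(\kappa,e)$ is $(\mu,1)$ and $(\tilde\mu,\hf)$ respectively. The factors $\Sigma^\nu(\CL/\CW)$ of $K$ satisfy $\nu_i\ge-t$. Such a factor has direct image $\Sigma^\nu\CL$ if $\nu$ is a diagram, and zero otherwise. Thus $p_*K$ is a polynomial module whose diagrams have at most $N-t$ rows.

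Split $L=W\oplus L'$, and use primes for modules over the stabilizer of $L'$ in the isometry group of $W^\perp/W$. Taking $\GL(W)$-invariants is an exact functor on polynomial modules. It sends $\Sigma^\nu L$ to $\Sigma^\nu L'$, so it kills no factor with at most $N-t$ rows. It sends $\CF^\nu$ to $\CF'^\nu$, as one sees in the coordinates $(f,b)$. Evaluation at $W$ identifies $(p_*K)^{\GL(W)}$ with $K^\pol$. The latter has simple socle $\Sigma^{\kappa+e}L'$, where $e$ is added to every entry. Hence $p_*K$ has simple socle and embeds in $\CF^{\kappa+e}$.

The dual of the parabolic Bernstein--Gelfand--Gelfand resolution~\cite{Le} is an exact sequence
\[
0\to K\to I'(\kappa+e)\to\bigoplus_{l(u)=1}I'(u\cdot\kappa+e)\to\bigoplus_{l(u)=2}I'(u\cdot\kappa+e)\to\cdots,
\]
where only Levi-dominant weights $u\cdot\kappa$ occur. Take polynomial parts, and let $u\ne1$. In the symplectic case the last entry of $u\cdot\mu$ is at most $-2$. In the orthogonal case the last entry of $u\cdot\tilde\mu$ is at most $-\frac32$. In these two cases only $u=1$ contributes, so the embedding $p_*K\subset\CF^{\kappa+e}$ is an equality.

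For $\kappa=(\mu,0,0)$ in the orthogonal case, exactly one more term contributes, namely $u\cdot\kappa=(\mu,-1,-1)$. So the cokernel of $p_*K\subset\CF^{\mu+(1^{w+2})}$ has $\GL(W)$-invariants $\CF'^{\mu^+}$. This cokernel therefore has socle $\Sigma^{\mu^+}L$ and the same factors as $\CF^{\mu^+}$. By Lemma~\ref{lm:inj} it is isomorphic to $\CF^{\mu^+}$.
\end{proof}

\begin{proposition}\label{prop:rel}
In both cases $\CR^\mu\equiv\CF^{(t,\mu)}[t]$ modulo $\CN$.
\end{proposition}

\begin{proof}
For $t=0$ both sides are $\CO$, so let $t\ge1$.

\emph{Step 1: $\CQ\equiv\CF^{(t,\mu)}[t]$.} The bundle $\CS_\CW^\mu$ is a summand of $\Sigma^\mu\CS_\CW$. The Schur complexes of $\CW\to\CW^\perp$ and $\VV\to\CW^*$ show that
\begin{equation}\label{eq:SW}
\Sigma^\mu\CS_\CW\in\langle\Sigma^\eta\CW^*\mid -w\le\eta_i\le w\rangle.
\end{equation}
For such $\eta$, the direct image of $\Sigma^{\eta+(1^t)}\CW^*$ is $\Sigma^{\eta+(1^t)}\CL^*$ if $\eta_t\ge-1$, and zero otherwise. So $\CQ\in\TB_t(0)$.

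For $\alpha\in\YD_{t,w+1}$ write $\CE^\alpha$ for the corresponding object of $\widetilde B_t$, twisted by $\CO(-t)$. By Theorem~\ref{thm:block}, Lemma~\ref{lm:psi} and~\eqref{eq:filt}, the object $\CQ$ is an equivariant iterated extension of the objects
\[
\Ext^\bullet(\CE^\alpha,\CQ)\otimes\CF^{\alpha^T}[|\alpha|]=\Ext^\bullet(\Sigma^{\alpha-(1^t)}\CW^*,\CS_\CW^\mu)\otimes\CF^{\alpha^T}[|\alpha|].
\]
If $\alpha_t=0$, this object lies in $\CN$ by Lemma~\ref{lm:bbw}(2) on $\IGr(t,\VV)$. If $\alpha_t\ge1$, then by Lemma~\ref{lm:bbw}(4) it vanishes unless $\alpha^T=(t,\mu)$, in which case it is $\CF^{(t,\mu)}[t]$. Together with Lemma~\ref{lm:bgg}, this settles the symplectic case. From now on $\VV$ is orthogonal.

\emph{Step 2: $\CM$ lies in the admissible subcategory $\mathcal C=\langle\CB_{t-1}(0),\CB_t(\hf)\rangle$.} Let $\Delta_\CW$ be the sum of the two irreducible bundles on $\IGr(t,\VV)$ of weights $(\hf,\dots,\hf,\pm\hf)$. Then $\CM$ is a summand of $p_*q^*(\CS_\CW^\mu\otimes\Delta_\CW)(\hf)$. By~\eqref{eq:SW} it suffices to show that
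\[
M_\eta:=p_*q^*(\Sigma^\eta\CW^*\otimes\Delta_\CW)(\hf)\in\mathcal C\qquad\text{for }-w-1\le\eta_i\le w.
\]

Suppose that $\eta_t<0$. The bundle $q^*\Delta_\CW(\hf)$ is filtered by the $\Lambda^i(\CL/\CW)(1)$. So we apply Bott's theorem for $\GL(L^*)$ to the weights $(\eta+(1^t),1^{w+2-i},0^i)$. After adding $(N-1,\dots,0)$, the last $w+2$ entries are all the numbers $0,\dots,w+2$ except $i$, and the $t$-th entry lies in $[2,w+2]$. Either there is a repetition, or the $t$-th entry equals $i$. In the latter case the direct image is a shift of $\Sigma^\alpha\CL^*$ with $\alpha\in\YD_{t-1,w+1}$. Thus $M_\eta\in\CB_{t-1}(0)$.

For $\eta_t\ge0$ use induction on $|\eta|$. The sum $\Delta_\VV$ of the two half-spin representations is filtered by the bundles $\Lambda^i\CW\otimes\Delta_\CW$. Hence $\Delta_\VV\otimes\Sigma^\eta\CL^*(\hf)\in\CB_t(\hf)$ is an iterated extension of $M_\eta$ and of objects $M_{\eta'}$ with $|\eta'|<|\eta|$ and $-1\le\eta'_i\le w$. So $M_\eta\in\mathcal C$.

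\emph{Step 3.} By Step~2 and Lemma~\ref{lm:van}(3) there is an equivariant triangle $\CM'\to\CM\to\CM''$ with $\CM'\in\CB_t(\hf)$ and $\CM''\in\CB_{t-1}(0)$. For $\alpha\in\YD_{t,w}$, Lemmas~\ref{lm:psi} and~\ref{lm:bbw}(4) show that $\Ext^\bullet(\CE^\alpha(\hf),\CM)$ vanishes unless $\alpha=\mu^T$. In that case it is $\Delta'[-|\mu|]$ for a half-spin representation $\Delta'$. So $\CM'=\Delta'\otimes\CF^\mu(\hf)$ by~\eqref{eq:filt}.

By Lemma~\ref{lm:van}(3), both $\CM''$ and $\CQ$ are right orthogonal to $\CB_t(\hf)$. So every morphism from an object of $\CB_t(\hf)$ to $\CF^{\mu^+}(1)$ factors through the composition $\CM'\to\CM\to\CF^{\mu^+}(1)$. By Lemma~\ref{lm:surj}, this composition is then nonzero, $\Delta'=\Delta$, and the composition is the surjection in~\eqref{eq:R}. The octahedral axiom gives a triangle $\CR^\mu\to\CQ\to\CM''$.

The weights of the factors of $\CM$ and $\CM'$ have entries in $[-t,1]$, so the same is true for $\CM''$. For $\alpha\in\YD_{t-1,w+1}$, the factors of $(\CE^\alpha)^*\otimes\CM''$ therefore have entries in $[-r,1]$. Now~\eqref{eq:filt} and Lemma~\ref{lm:bbw}(2) give $\CM''\in\CN$, and Step~1 completes the proof.
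\end{proof}

\subsection{The dual of the whole collection}

\subsubsection{Doubling}
We return to an arbitrary $X$, with base point $U$, and put $S=U^\perp/U$. Let $\VV=V\oplus S$, with the form on $S$ negated. The image $L$ of the diagonal embedding $U^\perp\to\VV$ is a maximal isotropic subspace, of dimension $N=d-k$. Let $Y=\IGr(N,\VV)$ with base point $L$. The number $r$ is the same for $X$ and for $Y$.

The group $\bfP$ acts on $\VV$ and preserves $L$. So every equivariant bundle $F$ on $Y$ with integral weights gives an equivariant bundle $F_X$ on $X$. We have $\CL_X=\CU^\perp$ and $\CO(1)_X=\CO(1)$. Since $L\cap V=U$ and $L+V=\VV$, the homogeneous spaces of Section~\ref{ssec:fock} for $(V,U)$ and $(\VV,L)$ coincide. Hence $(\CF^\mu)_X=\CF^\mu$.

Fix $\lambda\in B_j$, and call it \emph{critical} if $2\|\beta\|=k-t$. This can happen only for $k<n$. We define a triangulated functor $C=C_\lambda$ from equivariant complexes on $Y$ with integral weights to equivariant complexes on $X$. If $\lambda$ is not critical, put
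\[
C(F)=F_X\otimes\CS^\beta(\delta)^*.
\]

Suppose that $\lambda$ is critical, and put $m=\beta_1$, so that $w=2m+2\sigma\ge1$. Let $\pi\colon\IFl(k,k+1;V)\to X$ be the variety of isotropic lines $\ell\subset\CS$, and put $\CS'=\ell^\perp/\ell$. The bundle $\CT=\ell^{-m}\otimes\CS'^{(\beta_2,\beta_3,\dots)}(\delta)$ satisfies $\pi_*\CT=\CS^\beta(\delta)$.

Given an isotropic line $\ell\subset S\subset\VV$, choose a line $\ell_1\subset L$ not orthogonal to it. Let $\chi$ be the cocharacter with weights $1$, $-1$ and $0$ on $\ell$, $\ell_1$ and $(\ell+\ell_1)^\perp$ respectively. It preserves $L$. Let $F^{>0}\subset F$ be the sum of its positive weight spaces. The stabilizer of $\ell$ is the parabolic subgroup attached to $\chi$, so the stabilizer of the pair $(L,\ell)$ preserves $F^{>0}$. We obtain an equivariant subbundle $F^{>0}\subset\pi^*F_X$, which is an exact functor of $F$. Define $C$ by
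\begin{equation}\label{eq:C}
C(F)^*=\pi_*\bigl((\pi^*F_X/F^{>0})^*\otimes\CT\bigr).
\end{equation}
If $F^{>0}=0$, for instance if $F=\CF^{(t,\mu)}$, then again $C(F)=F_X\otimes\CS^\beta(\delta)^*$.

Finally, let $\mu$ be given by~\eqref{eq:mu}. Put $\CR_\lambda=\CR^\mu$ if $\delta=0$, and $\CR_\lambda=\CF^{\mu^+}(1)$ if $\delta=\hf$. In the introduction we wrote $\CR_\lambda$ for $(\CR_\lambda)_X$. Define
\[
\cD^\lambda=C_\lambda(\CR_\lambda)^*.
\]

\begin{lemma}\label{lm:C}
The following statements hold.
\begin{enumerate}
\item $C(\CN)\subset\CB_{t-1}(-\delta)$.
\item In the orthogonal case, $C(\Delta\otimes\CF^\mu(\hf))\in\CB_t(\hf-\delta)$.
\item $C(\CF^{\mu^+}(1))\in\langle\CB_t(1-\delta),\TB_{t+1}(1-\delta)\rangle$.
\item $\cD^\lambda$ is a vector bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
The objects in (1), (2) and (3) are built from bundles $F=\Sigma^\nu\CL\otimes\VV^\kappa(1-e)$ with $\|\kappa\|\le e$, where respectively
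\[
e=1,\ \nu\in\YD_{w+1,t-1};\qquad e=\hf,\ \nu\in\YD_{w,t};\qquad e=0,\ \nu\in\YD_{w,t+1}.
\]
On $X$, the representation $\VV^\kappa$ becomes a sum of terms $V^{\kappa'}\otimes\CS^\gamma$ with $\|\gamma\|\le e$.

Suppose that $\lambda$ is not critical. Then (4) is clear, and $2(\|\beta\|+e)\le k-t-1+2e$. This gives (1) and (2), and it gives (3) if $t<T$. If $t=T$, then $k=n$ and $w=0$, so $\CF^{\mu^+}=\CO$ and (3) holds too.

Now suppose that $\lambda$ is critical. Let $\CL_0$ be the kernel of $\CU^\perp\to\ell^{-1}$, and let $\VV^\kappa_e$ be the part of $\VV^\kappa$ of $\chi$-weight $e$. Since $\CO(1)$ has weight $1$, we have $F^{>0}=\Sigma^\nu\CL_0\otimes\VV_e^\kappa(1-e)$. So $\pi^*F_X/F^{>0}$ is an extension of
\[
\Sigma^\nu\CU^\perp\otimes(\VV^\kappa/\VV^\kappa_e)(1-e)\qquad\text{by}\qquad(\Sigma^\nu\CU^\perp/\Sigma^\nu\CL_0)\otimes\VV_e^\kappa(1-e).
\]
The graded piece of $\VV^\kappa$ of weight $e-i$, where $0\le i\le 2e$, is a sum of bundles $\ell^{e-i}\otimes\CS'^\gamma$ with $\|\gamma\|\le e$. There is also the exact Schur complex
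\[
0\to\Sigma^\nu\CL_0\to\Sigma^\nu\CU^\perp\to\Sigma^{\nu/(1)}\CU^\perp\otimes\ell^{-1}\to\Sigma^{\nu/(1^2)}\CU^\perp\otimes\ell^{-2}\to\cdots.
\]
Consequently, $C(F)$ is an iterated extension of objects
\begin{equation}\label{eq:terms}
\Sigma^{\nu'}\CU^\perp\otimes\bigl(\pi_*(\ell^{\,i-m-e}\otimes\CS'^\gamma)\bigr)^*(1-e-\delta)[-a],\qquad\|\gamma\|\le m+e,
\end{equation}
of two kinds. In the first kind, $\Sigma^{\nu'}$ occurs in $\Sigma^{\nu/(1^i)}$, with $i\ge1$ and $a=i-1$. In the second kind, $\nu'=\nu$, with $1\le i\le2e$ and $a=0$.

We compute the direct image by Borel--Bott--Weil for the isometry group of $S$. After adding $(\sigma,\sigma-1,\dots)$, the weight becomes $(x,y_2,y_3,\dots)$ with
\[
x=m+e+\sigma-i,\qquad|y_s|\le m+e+\sigma-1.
\]
If $i\le w+2e-1$, then $|x|\le m+e+\sigma-1$ as well. So the direct image is zero or a shift of $\CS^{\gamma'}$ with $\|\gamma'\|\le m+e-1$. This covers all the terms in (1) and (2), and proves these two statements. In (3) it puts the terms with $i<w$ in $\TB_{t+1}(1-\delta)$; for $t=k$ these terms vanish, since $m-1<0$. The terms with $i=w$ have $\|\gamma'\|\le m$ and $\nu'\in\YD_{w,t}$, so they lie in $\CB_t(1-\delta)$. This proves (3).

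For (4), note that $C(\CR_\lambda)$ is the dual of a derived direct image of a vector bundle, so it lies in $D^{\le0}$. Equivariant sheaves on $X$ are locally free, so it remains to show that $C(\CR_\lambda)\in D^{\ge0}$.

Let $e\le\hf$, so that $a=i-1$ in all the terms~\eqref{eq:terms}. A nonzero term sits in degree $i-1-l$. Here $l$ is the number of members greater than $x$ in the following list: all the numbers $\pm y_s$, together with $0$ unless $S$ is orthogonal of even dimension. These members lie in the open interval $(x,x+i)$. If $S$ is symplectic or $m+e\notin\ZZ$, the members of the list are distinct and congruent to $x$ modulo $\ZZ$, so $l\le i-1$. In the remaining cases the same is true after deleting at most one zero from the list, so $l\le i$.

Thus $C(\CF^{\mu^+}(1))\in D^{\ge0}$ if $V$ is symplectic or $\delta=\hf$, which proves (4) in these cases. If $V$ is orthogonal and $\delta=0$, we get $C(\CF^{\mu^+}(1))\in D^{\ge-1}$ and $C(\Delta\otimes\CF^\mu(\hf))\in D^{\ge0}$. Then~\eqref{eq:R} gives $C(\CR^\mu)\in D^{\ge0}$.
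\end{proof}

\subsubsection{Duality}

\begin{theorem}\label{thm:main}
The vector bundles $\cD^\lambda$, $\lambda\in\bigcup_jB_j$, form the left dual of the full exceptional collection $\{\CE^\lambda\}$. More precisely, $\Ext^\bullet(\CE^{\lambda'},\cD^\lambda)$ is $\kk[-\deg\lambda]$ for $\lambda'=\lambda$ and zero otherwise, with $\deg\lambda$ given by~\eqref{eq:deg}.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:rel}, the sequence~\eqref{eq:R} and Lemma~\ref{lm:C} give two descriptions of $C(\CR^\mu)$:
\begin{align}
C(\CR^\mu)&\equiv\CF^{(t,\mu)}\otimes\CS^\beta(\delta)^*[t]\quad\text{modulo }\CB_{t-1}(-\delta),\label{eq:a}\\
C(\CR^\mu)&\in\langle\CB_t(\hf-\delta),\ \CB_t(1-\delta),\ \TB_{t+1}(1-\delta)\rangle.\label{eq:b}
\end{align}
In this proof the brackets denote generation only.

\emph{Step 1: the $\CE^\lambda$ generate $D^b(X)$.} We use stability under twists, as in~\cite{F1,GN}. As $\lambda$ varies, the bundles on the right of~\eqref{eq:a} are the generators $\CF^\nu\otimes\CS^\gamma(-\delta)$ of $\TB_t(-\delta)$ with $\nu_1=t$. The other generators lie in $\CB_{t-1}(-\delta)$. Twisting, we get for every $e$
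\[
\TB_t(e)\subset\langle\CB_{t-1}(e),\ \CB_t(e+\hf),\ \CB_t(e+1),\ \TB_{t+1}(e+1)\rangle.
\]
Let $\varepsilon=1$ in the symplectic case and $\varepsilon=\hf$ in the orthogonal case. For $c\in\varepsilon\ZZ$, let $\CK_c$ be generated by all the $\CB_t(t+\delta+c)$. Taking $e=t+c-\varepsilon$ and descending on $t$, we find that $\TB_t(t+c-\varepsilon)\subset\CK_c$ for all $t$. Hence $\CK_{c-\varepsilon}\subset\CK_c$. So the admissible subcategory $\CK_0=\langle\CE^\lambda\rangle$ contains $\CO(-i)$ for all $i\ge0$, and it must be $D^b(X)$.

Now put $R=C(\CR_\lambda)=(\cD^\lambda)^*$, and let $\lambda'\in B_{j'}$ with $j'=t'+\delta'$. By Serre duality it remains to compute $(\CE^{\lambda'}\mid R)$.

\emph{Step 2: the case $j'<j$.} We have $t'<j'+1-\delta<t+1$. By Lemma~\ref{lm:van}(1) and (2), the object $\CE^{\lambda'}\in\CB_{t'}(j')$ pairs to zero with $\CB_t(1-\delta)$ and with $\TB_{t+1}(1-\delta)$. If $\delta=\hf$, this suffices by Lemma~\ref{lm:C}(3). If $\delta=0$, then also $t'<j'+\hf<t+1$. So $\CE^{\lambda'}$ pairs to zero with $\CB_t(\hf)$, and we conclude by~\eqref{eq:b}.

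\emph{Step 3: the case $j'\ge j$.} By Lemma~\ref{lm:van}(1), the object $\CE^{\lambda'}$ pairs to zero with $\CB_{t-1}(-\delta)$. If $\delta=\hf$, it also pairs to zero with $\CB_t(0)$, and $R\equiv C(\CR^\mu)[1]$ modulo $\CB_t(0)$ by~\eqref{eq:R} and Lemma~\ref{lm:C}(2). For both values of $\delta$, relation~\eqref{eq:a} therefore gives
\[
(\CE^{\lambda'}\mid R)\simeq\bigl(\CE^{\lambda'}\bigm|\CF^{(t,\mu)}\otimes\CS^\beta(\delta)^*\bigr)[t+2\delta].
\]
The second argument lies in $\TB_t(-\delta)$. So for $j'>j$ the pairing vanishes by Lemma~\ref{lm:van}(1).

Let $j'=j$. The object $E=\CE^{\lambda'}\otimes\CS^\beta(\delta)^*(-r)$ satisfies the hypotheses of Lemma~\ref{lm:fock}. Since $(t,\mu)^T=\mu^T+(1^t)$, we get
\begin{align*}
(\CE^{\lambda'}\mid R)&\simeq H^\bullet\bigl(X,E\otimes\Sigma^{\mu^T+(1^t)}\CU^*\bigr)^\bfG[2\delta-|\mu|]\\
&\simeq H^\bullet\bigl(\IGr(t,V),q_*p^*E\otimes\Sigma^{\mu^T+(1^t)}\CW^*\bigr)^\bfG[2\delta-|\mu|].
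\end{align*}
By~\eqref{eq:psi} we have $q_*p^*E=\Psi_\beta(\CE^{\lambda'})\otimes(\det\CW)^{w+1}[-\dim q]$. By~\eqref{eq:mu} we have $\Sigma^{\mu^T+(1^t)}\CW^*\otimes(\det\CW)^{w+1}=\Sigma^\alpha\CW$. Hence
\[
(\CE^{\lambda'}\mid R)\simeq\Ext^\bullet_\bfG\bigl(\Sigma^\alpha\CW^*,\Psi_\beta(\CE^{\lambda'})\bigr)[2\delta-|\mu|-\dim q].
\]
By Lemma~\ref{lm:psi} this vanishes for $\lambda'\ne\lambda$ and is one-dimensional for $\lambda'=\lambda$. Thus $\Ext^\bullet(\CE^\lambda,\cD^\lambda)$ is $\kk$ in degree $\dim X-\dim q-|\mu|+2\delta$.

Finally, $|\mu|=tw-|\alpha|$. The difference $\dim X-\dim q$ equals $tw+t(t+1)/2$ in the symplectic case and $tw+t(t+3)/2$ in the orthogonal case. So the degree is $\deg\lambda$.
\end{proof}

By~\eqref{eq:filt}, every object $E\in D^b(X)$ is therefore an iterated extension of the objects $\Ext^\bullet(\CE^\lambda,E)\otimes\cD^\lambda[\deg\lambda]$.

\subsection{Resolutions of irreducible equivariant bundles}

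We end with a formula for the $\CE^\lambda$ themselves, and with the resolutions that follow from it. That the $\CE^\lambda$ are vector bundles was shown in~\cite{KP} for maximal isotropic Grassmannians and in~\cite{GN} in the symplectic case.

\begin{proposition}\label{prop:E}
Let $\lambda\in B_j$. Let $m$ be the largest element of $\delta+\ZZ$ with $2m\le k-t$, and put $\kappa=(m^k;\beta)$. Then $\CE^\lambda$ is the quotient of $M=\Sigma^\alpha\CU^*\otimes V^\kappa(j-m)$ by the sum $M'$ of its Levi components $(\eta;\gamma)$ with $\eta_k<j$.
\end{proposition}

\begin{proof}
Since $\fn$ is polynomial in $\CU$, the subspace $M'$ is a submodule. By~\eqref{eq:order} we have $\Ext_\bfG^\bullet(M',\CU^{\lambda'})=0$ for $\lambda'\in B_j$. The factors of $V^\kappa$ satisfy $\eta_i\le m$ and $\|\gamma\|\le m$, so the factors of $M/M'$ lie in $B_j$. By Kostant's theorem,
\[
\Ext^i_\bfG(M/M',\CU^{\lambda'})=\bigoplus_{l(u)=i}\Hom_\bfG\bigl(\Sigma^\alpha\CU^*\otimes\CU^{u\cdot\kappa}(j-m),\CU^{\lambda'}\bigr).
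\]
Suppose that $u\ne1$ contributes, and write $u\cdot\kappa=(\eta;\gamma)$. Then $\|\gamma\|\le m$. So the first $k$ entries of $u(\kappa+\rho)$ are $m+\sigma+k,\dots,m+\sigma+1$ up to order and signs, and one of them is negative. Therefore $\eta_k\le-m-2\sigma-2$. Since $\alpha_1\le w<2m+2+2\sigma$, every summand of $\Sigma^\alpha\CU^*\otimes\CU^{u\cdot\kappa}(j-m)$ has $k$-th entry less than $j$. This is a contradiction. So only $u=1$ contributes, and $M/M'$ satisfies~\eqref{eq:E}.
\end{proof}

\begin{theorem}\label{thm:res}
For $\lambda\in B_j$ there is an equivariant exact sequence of vector bundles
\[
0\to\CP_{|\alpha|}\to\dots\to\CP_1\to\CP_0\to\CU^\lambda\to0,\qquad\CP_i=\bigoplus_{\lambda'\in B_j}(\CE^{\lambda'})^{\oplus c_i(\lambda,\lambda')}.
\]
Here $c_i(\lambda,\lambda')$ is the multiplicity of $\CU^{\lambda'}$ in $\bigoplus_u\CU^\lambda\otimes\CU^{u\cdot0}$, where $u$ runs over the elements of length $i$ for which $u\cdot0$ is Levi-dominant.
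\end{theorem}

\begin{proof}
Consider the abelian category of equivariant bundles with factors in $B_j$. By Proposition~\ref{prop:E} and~\eqref{eq:E}, the bundle $\CE^{\lambda'}$ is the projective cover of $\CU^{\lambda'}$ in this category. Let $\CP_\bullet$ be the minimal projective resolution of $\CU^\lambda$. The largest size of a diagram drops at each step, so its length is at most $|\alpha|$. By~\eqref{eq:E} and minimality, the multiplicity of $\CE^{\lambda'}$ in $\CP_i$ is the dimension of
\[
\Ext_\bfG^i(\CU^\lambda,\CU^{\lambda'})=\Hom_\bfG(\CU^\lambda\otimes H_i(\fn),\CU^{\lambda'}).
\]
By Kostant's theorem this is $c_i(\lambda,\lambda')$.
\end{proof}

On a Lagrangian Grassmannian $H_i(\fn)=\Lambda^i(S^2\CU)$, and we recover the resolutions indexed by balanced diagrams in~\cite{F2}. The possibility of an equivariant proof is remarked on there.

\begin{example}
We give some instances of Theorem~\ref{thm:main}.

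\textbf{The Grassmannian $\LGr(3,6)$.} As in~\cite{F2}, write $\CE^\nu=(\CF^\nu)^*$. Then $\cD^\lambda=\CE^{\mu^+}(-1)$, with the following data.
\[
\begin{array}{c|c|ccc|ccc|c}
\CE^\lambda&\CO&\CO(1)&\CU^*(1)&\CE^{(2)}(1)&\CO(2)&\CU^*(2)&\Lambda^2\CU^*(2)&\CO(3)\\\hline
\mu^+&(1^3)&(2,2)&(2,1)&(1,1)&(3)&(2)&(1)&\varnothing\\
\deg\lambda&0&1&2&3&3&4&5&6
\end{array}
\]
Since $S^2\CU(1)$ is acyclic, $\Hom(\CE^{(2)}(1),\CO(2))\ne0$. So $\deg$ records the shifts that turn the dual objects into bundles, but it need not be a grading of the whole collection in the sense of~\cite{F2}.

\textbf{Symplectic planes.} Let $k=2<n$ and $t=1$. Then $\beta=0$ and no weight of the block is critical. The dual of $S^a\CU^*(1)$, for $0\le a\le 2n-3$, is $(\CF^{(2^{2n-3-a},1^a)})^*(-1)$. For $a=2n-3$ this bundle is $\CU^\perp$.

\textbf{Spinor varieties.} Let $V$ be orthogonal with $d=2k$, and let $\alpha=(w^t)$, so that $\mu=\varnothing$. For $j=t+\hf$ the dual bundle is $(\CF^{(1^w)})^*(-\hf)$. For $j=t$ it is the cokernel of $(\CF^{(1^w)})^*(-1)\to\Delta^*\otimes\CO(-\hf)$, whose factors are $\Lambda^t\CU,\Lambda^{t-2}\CU,\dots$
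\end{example}

\end{document}
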